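# Dynamical symmetry and the breaking of disk-shaped breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trapped cloud is called a *breather* when its whole density profile evolves periodically. Two breathers have been reported for the two-dimensional Bose gas in the hydrodynamic regime: the uniformly filled triangle and the uniformly filled disk. The triangle has been explained by an exact solution, but the disk, whose apparent period is twice the trap period $T$, has not. Here we prove that the hydrodynamic equations have no disk breather of any period. Every admissible flow starting from a disk loses a fixed amount of energy before an explicit time $t_b<T/2$, and then stays at a finite distance from its initial state. The same holds for every rotationally symmetric, sharp-edged cloud of a scale-invariant fluid in dimension $d\ge2$. For the Gross–Pitaevskii equation, we prove that structures on the scale of the healing length appear before $t_b$, however deep in the Thomas–Fermi regime the gas is prepared.

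## I. Introduction

Large-amplitude waves in a fluid usually steepen and break, so an exactly periodic motion points to a hidden structure. Scale-invariant fluids in a harmonic trap of frequency $\omega=2\pi/T$ have one such structure, the dynamical symmetry SO(2,1). It makes the potential energy oscillate at frequency $2\omega$ for any initial state [1]. It does not require the shape of the cloud to recur.

Saint-Jalm *et al.* [2] nevertheless found two recurring shapes in a two-dimensional (2D) Bose gas. A uniform equilateral triangle returned after $T/2$. A uniform disk returned approximately every $2T/7$, and almost perfectly after $2T$, with a calculated overlap of 0.9986. They proposed that both shapes are breathers in the hydrodynamic limit, and asked which other shapes are allowed.

For the triangle, Shi, Gao and Zhai [3] constructed an exact hydrodynamic solution, which Olshanii *et al.* [4] analyzed further. The closest earlier work on the disk is by Torrents *et al.* [5]. They attributed the approximate period $2T/7$ to a near-vanishing of the velocity at $t^*=\arctan(\sqrt d)/\omega$, when the sound front launched from the edge reaches the center. They expected this recurrence to be exact only for $d=1$, and left the period $2T$ unresolved. A singularity at $t^*$ does not in itself exclude periodicity. Sound fronts also meet at the center of the triangle, and that flow conserves energy and recurs.

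The purpose of this article is to settle the hydrodynamic problem for the disk, and with it that of all rotationally symmetric sharp-edged clouds. We state the results in Sec. II. In Sec. III we use the SO(2,1) symmetry to bring the edge to rest, and we derive an upper bound on the interaction energy. In Sec. IV we show that a gas which dissipates too little stays confined behind its edge, which violates this bound. Section V extends the argument to the Gross–Pitaevskii equation (GPE).

Several ingredients come from earlier work. Smooth expansions into vacuum have a ballistic edge [5,6]. Moment identities are a classical way to prove that smooth flows cannot persist [7]. We use the relative-energy method [8], which has been applied to rarefactions with vacuum [9] and to the GPE [10]. The idea of a boundary whose speed adapts to the solution is taken from Leger and Vasseur [11]. The new step is a confinement estimate that does not assume smoothness and whose error is controlled by the dissipated energy.

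## II. Breaking of a sharp-edged cloud

### A. Hydrodynamic description

We consider a fluid in dimension $d\ge2$ with pressure proportional to $n^\gamma$, where $\gamma=1+2/d$. The case $d=2$ is the Bose gas of Ref. [2], and $d=3$ describes the unitary Fermi gas at zero temperature.

The gas starts at rest, with a bounded radial density that vanishes for $r>R$. Its edge is *sharp*, meaning that $|n(r)-n_0|\le{\rm const}\times(R-r)$ for $r<R$, with $n_0>0$. Disks, balls and rings are examples.

We take $R$, $n_0$ and the sound speed $c_0$ at density $n_0$ as units, and set $\Omega=\omega R/c_0$. The reduced density is $\rho$, with initial value $\rho_0$. The pressure, interaction energy density and sound speed are

$$p=\rho^\gamma/\gamma,\qquad e=dp/2,\qquad c=\rho^{1/d}.$$

The equations of motion are

$$\partial_t\rho+\nabla\cdot(\rho\boldsymbol u)=0,\qquad \partial_t(\rho\boldsymbol u)+\nabla\cdot(\rho\boldsymbol u\otimes\boldsymbol u)+\nabla p=-\Omega^2\rho\,\boldsymbol r. \tag{1}$$

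The energy density $\mathcal E=\rho u^2/2+e+\Omega^2r^2\rho/2$ obeys

$$\partial_t\mathcal E+\nabla\cdot[(\mathcal E+p)\boldsymbol u]=-\mu, \tag{2}$$

where $\mu$ is the dissipation. For a piecewise smooth flow, $\mu$ is carried by the shocks.

We call a radial flow of finite energy *admissible* if it has the following properties.

- Equations (1) and (2) hold as distributions with the given initial data, and $\mu$ is a nonnegative measure. Equation (2) need only be tested on functions that are independent of position near the origin.
- On bounded time intervals, the cloud stays in a bounded region, and $\rho$ and $u$ are bounded outside any neighborhood of the origin.
- For almost every $t$, both $\rho$ and $\rho u$ have left and right limits at every $r>0$.

Kinks, shocks, vacuum regions and singularities at the center are all allowed. Our conclusions therefore do not depend on how the flow is continued through $t^*$.

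### B. Loss of energy

Let $I_0=\int r^2\rho_0$ and $U_0=\int e(\rho_0)$. Let $U_m\le U_0$ be the interaction energy of the same mass spread uniformly over the unit ball. We define $\tau_b>0$ as the largest root of

$$(1-d\tau)^2+\frac{2U_0}{I_0}\tau^2=\frac{U_0}{U_m}, \tag{3}$$

and $t_b\in(0,\pi/\Omega)$ by

$$\Omega\cot(\Omega t_b)=1/\tau_b-d. \tag{4}$$

**Theorem 1.** *There is a constant $\delta>0$, depending only on $d$, $\Omega$ and $\rho_0$, such that every admissible flow dissipates an energy of at least $\delta$ during $[0,t_b]$. Moreover,*

$$\int|\rho(\boldsymbol r,t)-\rho_0(\boldsymbol r)|\,{\rm d}^dr\ge\delta\qquad\text{for all }t\ge t_b. \tag{5}$$

*In particular, no admissible flow is periodic, and none conserves energy on $[0,t_b]$.*

For a uniform ball, $U_0=U_m=dI_0/2$, so that $\tau_b=2/(d+1)$. In physical units,

$$\omega t_b=\pi-\arctan\frac{2\omega R}{(d-1)c_0}. \tag{6}$$

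The trap that keeps the potential energy constant, used in Refs. [2,5], has $\Omega=\sqrt d$. Then $t_b=2t^*$, which is $0.304\,T$ for the disk. The flow has thus already broken by the time of the first approximate revival predicted in Ref. [5].

### C. Failure of the Thomas–Fermi approximation

For $d=2$, the GPE reads

$${\rm i}\varepsilon\,\partial_t\psi=-\frac{\varepsilon^2}{2}\nabla^2\psi+|\psi|^2\psi+\frac{\Omega^2r^2}{2}\psi. \tag{7}$$

Here $\varepsilon$ is the healing length divided by $R$. For a disk of $N$ atoms with coupling $\tilde g$, it equals $(\pi/\tilde gN)^{1/2}$. The Thomas–Fermi limit is $\varepsilon\to0$ at fixed $\Omega$.

We take any family of smooth, rapidly decreasing, radial initial states $\psi_0$ such that

$$\int\Big[(1+r^2)\big||\psi_0|^2-\rho_0\big|+\big(|\psi_0|^2-\rho_0\big)^2+\varepsilon^2|\nabla\psi_0|^2\Big]{\rm d}^2r\to0. \tag{8}$$

A uniform disk whose edge is rounded over a healing length is an example. The solution stays smooth and rapidly decreasing at all times [12]. We set $\rho=|\psi|^2$ and $j=\rho u=\varepsilon\,{\rm Im}(\psi^*\partial_r\psi)$.

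A particle leaving the edge at the escape speed $d$ follows the trajectory

$$b(t)=\cos\Omega t+(d/\Omega)\sin\Omega t. \tag{9}$$

We measure variations on the healing scale by

$$G_\delta(t)=\varepsilon^2\sup\big(|\partial_r\rho|^2+|\partial_r^2\rho|+|\partial_ru|^2\big). \tag{10}$$

The supremum runs over the points where $\rho\ge\delta$ and $b/2\le r\le(1-\delta)b$, and is zero if there are none. It thus ignores the center, the outer edge and the dilute tails. A flow that is smooth on the scale $R$ has $G_\delta=O(\varepsilon^2)$.

**Theorem 2.** *There is a constant $\delta>0$, depending only on $\Omega$ and $\rho_0$, such that for all sufficiently small $\varepsilon$,*

$$\int_0^{t_b}G_\delta(t)\,{\rm d}t\ge\delta. \tag{11}$$

This is the expected signature of a dispersive shock [13]. Increasing $\tilde gN$ does not remove it.

## III. Evolution in the frame of the edge

Below, $C$ and $k$ denote positive constants that depend only on $d$, $\Omega$ and $\rho_0$. Their values may change from line to line.

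Since $\ddot b=-\Omega^2b$, the scaling transformation [1,14]

$$\boldsymbol r=b\,\tilde{\boldsymbol r},\qquad \tau=\int_0^t\frac{{\rm d}t'}{b^2}=\frac{\sin\Omega t}{\Omega b},\qquad \rho=b^{-d}\tilde\rho,\qquad \boldsymbol u=\frac{\tilde{\boldsymbol u}}b+\dot b\,\tilde{\boldsymbol r} \tag{12}$$

maps Eq. (1) onto the same equations without a trap. The new initial data are $\tilde\rho=\rho_0$ and $\tilde{\boldsymbol u}=-d\,\tilde{\boldsymbol r}$. By Eq. (4), $t_b$ corresponds to $\tau_b$, and $b$ is bounded above and away from zero on $[0,t_b]$.

The energy density $\mathcal E$ equals $b^{-d-2}\tilde{\mathcal E}$ plus a combination of $\tilde r^2\tilde\rho$ and $\tilde r\tilde\rho\tilde u$. The balance laws of the last two quantities follow from Eq. (1) and contain no dissipation. The dissipated energies in the two frames are therefore related by ${\rm d}\mu=b^{-2}{\rm d}\tilde\mu$.

It is then enough to bound from below the energy $\mathcal D$ dissipated in the new frame during $[0,\tau_b]$. We work in this frame from now on and drop the tildes.

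Let $E$ be the total energy, $U=\int e$ and $I=\int r^2\rho$. Equation (1) gives $I'=2\int r\rho u$ and $I''=4E$. By the Cauchy–Schwarz inequality, the kinetic energy is at least $I'^2/(8I)$, so that

$$U\le E-\frac{I'^2}{8I}.$$

Without dissipation, $I=I_0(1-d\tau)^2+2U_0\tau^2$ and $8EI-I'^2=8U_0I_0$. Dissipation changes $E$, $I'$ and $I$ by $O(\mathcal D)$. For small $\mathcal D$ and almost every $\tau\le\tau_b$, we therefore have

$$U(\tau)\le\frac{U_0}{(1-d\tau)^2+2U_0\tau^2/I_0}+C\mathcal D. \tag{13}$$

By Eq. (3), the right-hand side tends to $U_m+C\mathcal D$ as $\tau\to\tau_b$.

The gas is launched inward, bounces, and by the time $\tau_b$ must be at least as dilute as if it filled the unit ball. We now show that it cannot do so without dissipating energy.

## IV. Confinement by the edge layer

### A. Reference flow

We fix a small number $y>0$ and a radius $r_0\in[1,1+y^3]$. The choice $r_0=1$ suffices until Sec. V. We shift the origin of time so that the gas is released at $\sigma=y^3$, and set $\tau_f=\sigma+\tau_b$.

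We compare the flow with the planar rarefaction

$$\bar c=\min\Big\{1,\frac{(r_0-r)_+}{(d+1)\tau}\Big\},\qquad\bar\rho=\bar c^{\,d},\qquad \bar u=\begin{cases}-d\,\bar c,& r\le r_0,\\ (r-r_0)/\tau,& r\ge r_0.\end{cases} \tag{14}$$

The relative energy and its flux are

$$\eta=\tfrac12\rho(u-\bar u)^2+e_{\rm rel},\qquad q=u\eta+(u-\bar u)(p-\bar p), \tag{15}$$

where $e_{\rm rel}=e(\rho)-e(\bar\rho)-e'(\bar\rho)(\rho-\bar\rho)\ge0$. With the notation $\nabla\cdot q=r^{1-d}\partial_r(r^{d-1}q)$, Appendix A gives

$$\partial_\tau\eta+\nabla\cdot q=-\mu-\partial_r\bar u\Big[\rho(u-\bar u)^2+\frac2d e_{\rm rel}\Big]-(d-1)\frac{\bar u}{r}(p-\bar p). \tag{16}$$

We introduce the exponents

$$\kappa=\frac2{d+1},\qquad\beta=\frac{5\kappa}4.$$

Both are smaller than 1 because $d\ge2$. The argument needs this, and does not apply to the one-dimensional breather of Ref. [3].

The bracket in Eq. (16) is at least $2\eta/d$. The gradient $\partial_r\bar u$ is nonnegative, and is at least $d/[(d+1)\tau]$ for $r>r_0-(d+1)\tau$. In that region, the second term thus damps $\eta$ at a rate of at least $\kappa/\tau$.

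The last term of Eq. (16) is nonpositive for $r>r_0$. For $1/2\le r<r_0$ it is at most $C\bar c\,|p-\bar p|$. Treating $\rho\le2\bar\rho$ and $\rho>2\bar\rho$ separately gives $|p-\bar p|\le C(e_{\rm rel}+\sqrt{\bar p\,e_{\rm rel}})$. Young's inequality then yields, for $r\ge1/2$,

$$\partial_\tau\eta+\nabla\cdot q\le-\frac\kappa\tau\,\eta\,\mathbb 1_{r>r_0-(d+1)\tau}+C\tau^{-\beta}\eta+C\tau^\beta\bar c^{\,d+4}. \tag{17}$$

### B. A boundary that follows the sound

In the reference flow, outgoing sound travels at $\bar\lambda=\bar u+\bar c$. For $r<r_0$, we label its trajectories by

$$Y=\begin{cases}\tfrac12[r_0-r-(d-1)\tau],& r\le r_0-(d+1)\tau,\\ \tau\,\bar c^{\,1/\kappa},&\text{otherwise.}\end{cases}$$

The two cases correspond to $Y\ge\tau$ and $Y<\tau$. Differentiation gives

$$\partial_\tau Y+\bar\lambda\,\partial_rY=0,\qquad\partial_rY=-\tfrac12\bar c^{\,1/\kappa-1},\qquad\bar c^{\,1/\kappa}=\frac{Y}{\max(Y,\tau)}.$$

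Along a curve $r=h(\tau)$ with velocity $h'=\bar\lambda+s\bar c$, the label therefore changes as

$$\frac{{\rm d}\ln Y}{{\rm d}\tau}=-\frac{s}{2\max(Y,\tau)}. \tag{18}$$

The following lemma is proved in Appendix B. It states that a boundary can be chosen so that any excess speed $s$ is paid for by a loss of relative energy or by dissipation.

**Lemma.** *There is a Lipschitz curve $h(\tau)$ with $s\ge0$, starting from $Y=y$ at time $\sigma$ and defined until $\tau=\tau_f$ or $Y=y/2$, such that for almost every $\tau$,*

$$B\equiv(q-h'\eta)\big|_{r=h^+}\le-k\,\bar c^{\,d+3}\varphi(s)+D,\qquad\varphi(s)=\min(s,s^3). \tag{19}$$

*Here $D\ge0$ is the energy dissipated on the curve per unit time and area.*

Set $\theta=\max(y,\tau)$ and $g=(y/\theta)^\kappa$. Since $y/2\le Y\le y$, the definitions above give, on the curve,

$$g/2\le\bar c\le g,\qquad \theta g\le r_0-h\le(d+1)\theta g. \tag{20}$$

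For small $y$, this implies $1/2\le h\le1-y/2$.

### C. Energy of the outer layer

We now estimate $H(\tau)=\int_h^\infty\eta\,r^{d-1}{\rm d}r$. At the release time, $\eta=O(y^2)$ between $h$ and $r_0-(d+1)\sigma$, an interval of length $2(y-\sigma)$. Between there and $r_0$, an interval of length $O(y^3)$, $\eta$ is bounded. Beyond $r_0$ it vanishes. Hence $H(\sigma)\le Cy^3$.

For $\tau>y$ we have $Y<\tau$, so the damping in Eq. (17) acts on the whole layer. Also, $\bar c$ decreases with $r$. Integrating Eq. (17) over $r>h$ and using Eq. (20), we obtain

$$\frac{\rm d}{{\rm d}\tau}(\theta^\kappa H)\le C\tau^{-\beta}\theta^\kappa H+C\theta^{1+\kappa+\beta}g^{d+5}+\theta^\kappa h^{d-1}B. \tag{21}$$

This holds in the sense of distributions, including the initial value. To see this, use a Lipschitz cutoff at $r=h(\tau)$ and let its width tend to zero.

Let $\Lambda=y^{2+2\kappa}$. The contributions to Eq. (21) are bounded as follows.

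- The coefficient $\tau^{-\beta}$ has a time integral bounded independently of $y$.
- The initial value satisfies $y^\kappa H(\sigma)\le Cy^{3+\kappa}\le C\Lambda y^{\kappa/4}$.
- Since $(d+5)\kappa=2+4\kappa$ and $\beta<3\kappa$, the source term integrates to at most $Cy^{2+\kappa+\beta}=C\Lambda y^{\kappa/4}$.
- Since $(d+3)\kappa=2+2\kappa$, we have $\theta^\kappa\bar c^{\,d+3}\ge k\Lambda\theta^{-2-\kappa}\ge k\Lambda\theta^{-2}$ on the curve.

Grönwall's inequality and Eq. (19) then give, for almost every $\tau$,

$$\theta^\kappa H(\tau)+k\Lambda\int_\sigma^\tau\frac{\varphi(s)}{\theta^2}\,{\rm d}\tau'\le C\Lambda y^{\kappa/4}+\mathcal R, \tag{22}$$

with $\mathcal R=C\mathcal D$.

### D. Proof of Theorem 1

Suppose that

$$\mathcal R\le\Lambda y^{\kappa/4}. \tag{23}$$

We will reach a contradiction when $y$ is small enough.

We first show that the curve survives until $\tau_f$. Equation (22) gives $\int\varphi(s)\theta^{-2}{\rm d}\tau\le Cy^{\kappa/4}$. Where $s\ge1$, we have $s/\theta\le C\varphi/\theta^2$. Where $s<1$, we have $s/\theta=(\varphi/\theta^2)^{1/3}\theta^{-1/3}$. Equation (18) and Hölder's inequality then yield

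$$\ln\frac yY\le\int\frac s\theta\,{\rm d}\tau\le Cy^{\kappa/4}+Cy^{\kappa/12}\Big(\int_0^{\tau_f}\tau^{-1/2}{\rm d}\tau\Big)^{2/3}.$$

This is smaller than $\ln2$ for small $y$, so $Y$ never reaches $y/2$. At almost every time close to $\tau_f$, Eqs. (20) and (22) give

$$h\le1-ky^\kappa,\qquad H\le C\Lambda. \tag{24}$$

Next we bound the mass outside the curve. From $e\le C(e_{\rm rel}+\bar p)$ we get

$$\int_{r>h}e\le C(H+\theta g^{d+3})\le C\Lambda.$$

By Hölder's inequality, the mass in $h<r<y^{-1/2}$ is at most

$$C(\Lambda/y)^{d/(d+2)}=Cy^{(1+2\kappa)d/(d+2)}\le Cy.$$

The last step uses $d(d+5)\ge(d+1)(d+2)$. The mass beyond $y^{-1/2}$ is at most $yI\le Cy$.

All but a fraction $Cy$ of the gas thus lies in the ball of radius $h$. Jensen's inequality gives

$$U\ge U_m(1-Cy)^\gamma h^{-2}\ge U_m(1+ky^\kappa), \tag{25}$$

where we used $y\ll y^\kappa$. On the other hand, Eqs. (13) and (23) give $U\le U_m+Cy^2$ at times close enough to $\tau_f$. The two bounds are incompatible for small $y$.

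We now fix such a $y$, which depends only on $d$, $\Omega$ and $\rho_0$. Inequality (23) must fail, so $\mathcal D\ge k\Lambda y^{\kappa/4}$. This proves the lower bound on the dissipation.

To obtain Eq. (5), we return to the trap and define $\mathcal F[\rho]=\int[e(\rho)+\Omega^2r^2\rho/2]$. The initial energy is $\mathcal F[\rho_0]$, and the kinetic energy is nonnegative. Hence $\mathcal F[\rho(t)]\le\mathcal F[\rho_0]-\delta$ for almost every $t\ge t_b$. This extends to every $t\ge t_b$, because $\rho(t)$ is weakly continuous and $\mathcal F$ is weakly lower semicontinuous. By convexity,

$$-\delta\ge\int\Big[e'(\rho_0)+\frac{\Omega^2r^2}2\Big](\rho-\rho_0)\ge-C\int(\rho_0-\rho)_+.$$

Equation (5) follows after decreasing $\delta$. ∎

## V. Beyond the hydrodynamic approximation

We now prove Theorem 2, so $d=2$. The transformation (12) applies to the GPE in the form

$$\psi=b^{-1}{\rm e}^{{\rm i}\dot br^2/(2\varepsilon b)}\,\tilde\psi(r/b,\tau),$$

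and we again work in the frame of the edge. Energy is conserved and the identity $I''=4E$ still holds. Equation (13) is therefore valid with $C\mathcal D$ replaced by $o(1)$ as $\varepsilon\to0$.

We keep the reference flow (14) and replace $\eta$ by

$$\eta^\varepsilon=\tfrac12|\varepsilon\,\partial_r\psi-{\rm i}\bar u\psi|^2+\tfrac12(\rho-\bar\rho)^2. \tag{26}$$

Where $\rho>0$, this equals $\eta+\varepsilon^2(\partial_r\sqrt\rho)^2/2$. At fixed $y$, Eq. (8) gives $H(\sigma)\le Cy^3+o(1)$, uniformly in $r_0$. Constants written $C_y$ may depend on $y$, but not on $\varepsilon$ or $\delta$.

According to Appendix A, the bound (17) holds for $\eta^\varepsilon$ and its flux $q^\varepsilon$, with one additional source term,

$$\tfrac14\varepsilon^2f\,\nabla^2\rho,\qquad f=\partial_r\bar u+\bar u/r.$$

The function $f$ jumps at $r_0$ and at $r_0-3\tau$. Elsewhere in $r\ge1/2$, both $f$ and $\partial_rf$ are bounded by $C_y$. Integrating this source by parts over $r>h$ produces three contributions.

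1. There is a bulk term. It is at most $C_y\varepsilon$, because $\varepsilon^2\int|\nabla\rho|\le2\varepsilon\|\psi\|_2\|\varepsilon\nabla\psi\|_2\le C\varepsilon$.
2. There are terms bounded by $C_y\varepsilon^2|\partial_r\rho|$ at the two jumps. The inner jump contributes only for $\tau\le y$. The average of their time integrals over $r_0\in[1,1+y^3]$ is at most $C_y\varepsilon$, by the same bound. We choose an $r_0$ for which this estimate holds.
3. There is a boundary term, which we include in
$$B^\varepsilon=\big(q^\varepsilon-h'\eta^\varepsilon-\tfrac14\varepsilon^2f\,\partial_r\rho\big)\big|_{r=h}.$$

Appendix B constructs a curve with the same properties as before, except that Eq. (19) becomes

$$B^\varepsilon\le-k\,\bar c^{\,5}\varphi(s)+C_y(G_\delta+\varepsilon^2). \tag{27}$$

This holds provided that $\delta$ is small enough in terms of $y$. Equation (22) follows, with

$$\mathcal R=C_y\int_0^{t_b}G_\delta\,{\rm d}t+o(1).$$

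We first fix $y$ as in Sec. IV D, and then take $\delta$ small enough that also $C_y\delta\le\Lambda y^{\kappa/4}/2$. If Eq. (11) failed along a sequence $\varepsilon\to0$, inequality (23) would hold for small $\varepsilon$ in that sequence. The derivation of Eq. (25) would then apply unchanged and contradict Eq. (13). ∎

## VI. Summary and outlook

We have shown that the two shapes reported in Ref. [2] are of different natures. The triangle corresponds to an energy-conserving periodic solution of the hydrodynamic equations [3]. The disk has no such solution, with period $2T$ or any other, and must break before the time given in Eq. (6). The same conclusion holds for rings, for nonuniform fillings with a sharp edge, and for balls in every higher dimension. It also proves the expectation of Ref. [5] that the recurrence at $2t^*$ is exact only in one dimension.

The results have three limits. First, we have not computed $\delta$, which may be very small, so there is no conflict with the high overlaps found in Ref. [2]. Second, Theorem 1 constrains every admissible flow but does not assert that one exists. Third, the GPE is reversible, and we have not proved that its overlap at $2T$ stays below 1 as $\varepsilon\to0$. Theorem 2 shows that a perfect revival would require the gas to create structures on the healing scale and then reabsorb them, a process outside the Thomas–Fermi description.

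It remains to explain why the disk comes so close to recurring at $2T$. It would also be interesting to know whether any curved portion of a sharp edge forces breaking, in the absence of rotational symmetry.

## Appendix A: Balance of relative energy

Both models obey radial balance laws of the form

$$\partial_\tau\rho+\nabla\cdot j=0,\qquad\partial_\tau j+\nabla\cdot S+\partial_rP=0,\qquad\partial_\tau\mathcal E+\nabla\cdot F=-\mu.$$

For the fluid, $j=\rho u$, $S=\rho u^2$, $P=p$ and $F=(\mathcal E+p)u$. For the GPE, $\mu=0$ and

$$\mathcal E=\tfrac12\varepsilon^2|\partial_r\psi|^2+e,\qquad S=\varepsilon^2|\partial_r\psi|^2,$$

$$P=p-\tfrac14\varepsilon^2\nabla^2\rho,\qquad F=-\varepsilon^2{\rm Re}(\partial_\tau\psi^*\,\partial_r\psi).$$

Let $\bar w=e'(\bar\rho)=d\bar c^2/2$. The reference flow (14) is Lipschitz for $\tau\ge\sigma$ and satisfies

$$(\partial_\tau+\bar u\partial_r)\bar u=-\partial_r\bar w,\qquad(\partial_\tau+\bar u\partial_r)\bar w=-\bar c^2\partial_r\bar u,$$

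$$(\partial_\tau+\bar u\partial_r)\bar p=-\bar\rho\,\bar c^2\partial_r\bar u.$$

We form the combinations

$$\eta=\mathcal E-\bar uj+(\tfrac12\bar u^2-\bar w)\rho+\bar p,$$

$$q=F-\bar u(S+P)+(\tfrac12\bar u^2-\bar w)j+\bar u\bar p.$$

They reduce to Eq. (15) for the fluid, and define $\eta^\varepsilon$ and $q^\varepsilon$ for the GPE. The product rule gives

$$\partial_\tau\eta+\nabla\cdot q=-\mu-(S-2\bar uj+\bar u^2\rho)\,\partial_r\bar u-(P-\bar p)\nabla\cdot\bar u+\bar c^2(\rho-\bar\rho)\,\partial_r\bar u.$$

Equation (16) follows from the identity $p-\bar p-\bar c^2(\rho-\bar\rho)=2e_{\rm rel}/d$.

For the GPE, $\rho(u-\bar u)^2$ is replaced by $|\varepsilon\partial_r\psi-{\rm i}\bar u\psi|^2$. The difference $p-P$ produces the additional source used in Sec. V. Where $\alpha=\sqrt\rho$ is positive, the Madelung equations give

$$q^\varepsilon-q=\varepsilon^2\Big[(u-\bar u)(\partial_r\alpha)^2+\tfrac12\alpha\,\partial_r\alpha\,\nabla\cdot u-\tfrac12u\,\alpha\nabla^2\alpha+\tfrac14\bar u\nabla^2\rho\Big], \tag{A1}$$

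where $q$ is the hydrodynamic flux of Eq. (15).

## Appendix B: Construction of the boundary

### 1. Choice of the speed

We work in the strip $y/4\le Y\le2y$, where $\bar c$ is bounded below. Set $z=\rho/\bar\rho$, $v=(u-\bar u)/\bar c$ and $\zeta=\eta/\bar p$. Then

$$\zeta=\frac\gamma2zv^2+\frac d2\big[z^\gamma-1-\gamma(z-1)\big],\qquad\frac{q-\bar\lambda\eta}{\bar c\,\bar p}=(v-1)\zeta+v(z^\gamma-1).$$

A small $\zeta$ forces $(z,v)$ to be close to $(1,0)$. There, up to cubic terms,

$$\zeta=\frac\gamma2\big[v^2+(z-1)^2\big],\qquad v(z^\gamma-1)=\gamma v(z-1)\le\zeta.$$

Hence there are constants $a,A>0$, depending only on $d$, such that $\zeta\le a$ implies

$$|z-1|+|v|\le A\sqrt\zeta\le\tfrac12,\qquad q-\bar\lambda\eta\le A\sqrt\zeta\;\bar c\,\eta. \tag{B1}$$

We choose a continuous nondecreasing function $\Sigma(\zeta)$ with three properties. It equals $2A\sqrt\zeta$ for $\zeta\le a/2$, it is at least $2A\sqrt\zeta$ up to $\zeta=a$, and it equals a constant $s_{\max}$ for $\zeta\ge a$.

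The flow is bounded in the strip. We can therefore take $s_{\max}$ so large that all its states satisfy $q-\bar\lambda\eta\le\Sigma(\zeta)\bar c\eta/2$. Consequently,

$$s\ge\Sigma(\zeta)\quad\Longrightarrow\quad q-(\bar\lambda+s\bar c)\eta\le-\tfrac12s\,\bar c\,\eta. \tag{B2}$$

We also have

$$\min\{\Sigma(\zeta)^2,1\}\le K\zeta,\qquad K=\max(4A^2,2/a). \tag{B3}$$

The value of $s_{\max}$ depends on the flow, but it enters none of the constants below.

### 2. Hydrodynamic flows

We use Filippov's theorem [15]. For a bounded measurable $V(\tau,r)$, it provides a Lipschitz curve from any starting point such that, for almost every $\tau$, $h'$ lies between the essential lower and upper limits of $V(\tau,r)$ as $r\to h(\tau)$. We apply it to $V=\bar\lambda+\bar c\,\Sigma(\zeta)$. The excess speed $s$ then lies between the two one-sided values of $\Sigma(\zeta)$.

Testing Eqs. (1) and (2) on a shrinking neighborhood of the curve gives the Rankine–Hugoniot conditions, together with

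$$(q-h'\eta)_+-(q-h'\eta)_-=-D\le0.$$

Let a star denote the side with the smaller value of $\zeta$. Then $s\ge\Sigma(\zeta_*)$. Whichever side this is, Eq. (B2) and the jump relation give

$$B\le-\tfrac12s\,\bar c\,\bar p\,\zeta_*. \tag{B4}$$

Put $m=\min(s,1)$ and $a_1=\min\{a,1/K,(5A)^{-2}\}$. If $\zeta_*\ge a_1m^2$, Eq. (B4) already implies Eq. (19), since $sm^2=\varphi(s)$ and $\bar c\bar p=\bar c^{\,d+3}/\gamma$.

Suppose instead that $\zeta_*<a_1m^2$. The two sides must then differ, since otherwise $s=\Sigma(\zeta_*)$ would contradict Eq. (B3). By Eq. (B1), the Mach number of the jump relative to the starred state satisfies

$$M=\frac{h'-u_*}{c_*}\ge\frac{1+s-m/5}{1+m/5}\ge1+\frac s2.$$

The mass flux through the curve is thus $J=\rho_*c_*M\ge k\bar\rho\,\bar c\,(1+s)$.

Write $Z\rho_*$ for the density on the other side. The Rankine–Hugoniot conditions give

$$M^2=\frac{Z(Z^\gamma-1)}{\gamma(Z-1)}.$$

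The right-hand side increases with $Z$, is smooth near $Z=1$, and equals 1 there. Hence $Z-1\ge km$.

The same conditions give

$$D=J\,\Big|[e/\rho]+\tfrac12(p_++p_-)[1/\rho]\Big|,$$

where square brackets denote jumps. Since ${\rm d}(e/\rho)=-p\,{\rm d}(1/\rho)$, the last factor is the area between the strictly convex curve $p(1/\rho)$ and its chord. This area equals $c_*^2\Gamma(Z)$, where $\Gamma$ increases for $Z>1$ and is of order $(Z-1)^3$ near 1. For $d=2$, one finds $\Gamma=(Z-1)^3/(4Z)$. We conclude that

$$D\ge k\,\bar c^{\,d+3}(1+s)m^3\ge k\,\bar c^{\,d+3}\varphi(s).$$

Since $B\le0$ by Eq. (B4), Eq. (19) holds in this case too. ∎

### 3. Gross–Pitaevskii solutions

The ratio $\zeta^\varepsilon=\eta^\varepsilon/\bar p$ is continuous. Peano's theorem therefore gives a curve with $s=\Sigma(\zeta^\varepsilon)$.

For fixed $\varepsilon$, the flux $q^\varepsilon$ and the product $f\,\partial_r\rho$ are bounded in the strip. We can thus choose $s_{\max}$ so that $B^\varepsilon\le-s\bar c\eta^\varepsilon/2$ whenever $\zeta^\varepsilon\ge a$.

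When $\zeta^\varepsilon<a$, Eq. (B1) applies to the hydrodynamic part $\eta\le\eta^\varepsilon$. In particular, $\rho$ is bounded above, $\rho\ge\bar\rho/2\ge ky^{2\kappa}$, and $|u|\le C$. Equations (26), (A1) and (B1) then give

$$B^\varepsilon\le-\tfrac12s\,\bar c\,\eta^\varepsilon+C_y\varepsilon^2\big(1+|\partial_r\rho|^2+|\partial_r^2\rho|+|\partial_ru|^2\big).$$

We have $1/2\le h\le1-y/2$. For $\delta$ small enough in terms of $y$, the corresponding point in the trap therefore belongs to the set used in Eq. (10). By Eq. (12), the last term is at most $C_y(G_\delta+\varepsilon^2)$.

In both cases, Eq. (B3) gives $s\eta^\varepsilon\ge\bar p\,\varphi(s)/K$. This proves Eq. (27). ∎
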